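# The $Tb$ theorem on product spaces fails in four parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The published $Tb$ theorems on product spaces assume that $b$ is a tensor product. We show that this assumption cannot be removed when there are four or more parameters. There are an accretive function $b$ and a singular integral operator, unbounded on $L^2$, which is weakly bounded in a very strong sense and all of whose partial transposes send $b$ into product $BMO$. With at most three parameters the same hypotheses do control the operator norm, for every accretive $b$.

## §1. Introduction

The $T1$ theorem of David and Journé [DJ] decides the $L^2$ boundedness of a singular integral from weak boundedness and two $BMO$ conditions. McIntosh and Meyer [MM] and David, Journé and Semmes [DJS] showed that the function $1$ may be replaced by any *accretive* function, that is, any bounded $b$ with $\operatorname{Re}b\ge\delta>0$. This freedom is what makes the criterion apply to the Cauchy integral on Lipschitz curves.

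Journé [J] carried the $T1$ theorem over to product spaces with any number of parameters; see [O2] for a later formulation. Product $Tb$ theorems were proved by Han, Lee and Lin [HLL] and by Ou [O1], and an endpoint version is given in [LLL]. All of them assume $b(x_1,x_2)=b_1(x_1)b_2(x_2)$, and Ou points out that this is essential to her argument. For such $b$ the decompositions adapted to $b$ in the two variables commute.

It is natural to ask whether the tensor structure is needed only by the proofs. We show that from four parameters on it is needed by the theorem itself.

We first fix the definitions. We regard $\mathbb R^d$ as a product of $d$ lines and write $[d]=\{1,\dots,d\}$. Pairings are bilinear, and $BMO$ is the product space of Chang and Fefferman [CF]. For $S\subset[d]$, the partial transpose $T_S$ is defined by
$$\langle T_S(f_S\otimes f_{S^c}),g_S\otimes g_{S^c}\rangle=\langle T(g_S\otimes f_{S^c}),f_S\otimes g_{S^c}\rangle .$$
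Thus $T_{[d]}=T^t$. All $T_S$ are assumed to map compactly supported $L^2$ functions into $L^2_{\rm loc}$.

We call $T$ a *singular integral operator* with exponent $\varepsilon\in(0,1]$ if the following holds for every $S$ and every nonempty $V\subset[d]$. On functions whose supports are disjoint in each variable of $V$, the operator $T_S$ is represented by a kernel $K(x_V,y_V)$ whose values are bounded operators on $L^2(\mathbb R^{V^c})$, and
$$\|\delta_{V'}K(x_V,y_V)\|\le C\prod_{i\in V}\frac1{|x_i-y_i|}\prod_{i\in V'}\Big(\frac{|h_i|}{|x_i-y_i|}\Big)^{\varepsilon}\qquad(V'\subset V).\tag{1.1}$$
Here $\delta_{V'}$ takes, for each $i\in V'$, one difference in $x_i$ or in $y_i$, with step $|h_i|\le|x_i-y_i|/2$. The best constant is denoted by $|T|_K$. This is Journé's condition with its induction written out. If also
$$\|T\|_*:=\max_S\|T_S\|_{L^2\to L^2}<\infty,$$
then $T$ is a *Calderón–Zygmund operator*. We use the following result of [J].

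**Theorem A.** *A Calderón–Zygmund operator maps $L^\infty$ into $BMO$, and product $H^1$ into $L^1$, with norm at most $C(\|T\|_*+|T|_K)$.*

We take weak boundedness in a strong form. Let $|T|_W$ be the best constant in
$$|\langle T_Sf,g\rangle|\le C|Q|\,\|F\|_2\|G\|_2\quad\text{whenever}\quad |f|\le 1_Q(x_i)F(x'),\ \ |g|\le 1_Q(x_i)G(x').\tag{1.2}$$
Here $S$, $i$ and the interval $Q$ are arbitrary, and $x'$ denotes the variables other than $x_i$. Condition (1.2) is stable under multiplication by bounded functions. It therefore gives the operator-norm weak boundedness property of [J] and [HLL] for $T$, and also for $M_{b'}T_SM_b$ for all $S$ and all bounded $b,b'$.

Our main result is the following.

**Theorem 1.** *Let $d\ge4$. There are a bounded function $b$ on $\mathbb R^d$ with $\operatorname{Re}b=1$ and a singular integral operator $T=T^t$ with exponent $1$ such that*
$$|T|_W<\infty\qquad\text{and}\qquad T_Sb\in BMO\ \text{ for all }S\subset[d],$$
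*but $T$ is not bounded on $L^p$ for any $1<p<\infty$. For the same $b$ there are Calderón–Zygmund operators of arbitrarily large $L^2$ norm with $|T|_K+|T|_W+\max_S\|T_Sb\|_{BMO}\le1$.*

The next theorem shows that four is the least number of parameters for which this happens.

**Theorem 2.** *Let $d=2$ or $3$, and let $b_S$, $S\subset[d]$, be arbitrary accretive functions. Every Calderón–Zygmund operator satisfies*
$$\|T\|_*\le C\Big(|T|_K+|T|_W+\max_S\|T_Sb_S\|_{BMO}\Big),$$
*where $C$ depends only on $\varepsilon$ and on the accretivity constants and sup norms of the $b_S$.*

For $d=1$ this inequality follows from the $T1$ theorem. As in [O1], Theorem 2 is an a priori estimate. The strength of (1.2) favours Theorem 1, but it limits Theorem 2: we do not prove that (1.2) can be replaced there by weak boundedness of $M_bTM_b$ alone.

We now describe the proof of Theorem 1. Attach independent symmetric signs $\xi_v$ to the non-root vertices of the binary tree of depth $N$. Write $|v|$ for the generation of $v$ and $v^-$ for its parent. Put $W_{\rm root}=1$ and
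$$W_v=W_{v^-}\frac{1+\xi_v}2,\qquad Z_m=\sum_{|v|=m}W_v .$$
Then $Z_m$ is a critical branching process. For a function $u$ of $Z_1,\dots,Z_N$, symmetry gives
$$a_m(u):=\mathbb E(uZ_m)=\mathbb E(u\mid W_v=1),\qquad|v|=m .$$

Such a process can be placed in a product space by listing the tree in two opposite depth-first orders. This is a version of Carleson's counterexample [C]. Trees of this kind are used for Nehari's problem by Limani, Perfekt and Rydhe [LPR] and by Domelevo, Petermichl and Volberg [DPV], where survival is also decided by comparing digits of different variables. We need smooth operators that act on the process in a computable way.

**Lemma 3.** *Let $k\ge2$, $N\ge1$ and $\tau>0$. The signs $\xi_v$ can be realized on the cube $(0,1)^k$, and there are operators $P_1,\dots,P_N$ with kernels supported in this cube, so that the following holds for $\Pi_m=P_1+\dots+P_m$. All functions are extended by zero, and $C$ depends only on $k$.*

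*(i) $|\Pi_m|_K\le C$ with exponent $1$, $\ \|\Pi_m\|_*\le Cm$, and $\Pi_mZ_0=Z_m-Z_0$.*

*(ii) Each $(\Pi_m)_S$ has the form $X$, $X+Y$ or $X+Y^t$, where $\|X\|_{L^2\to L^2}\le C$ and, for every $i$ and $Q$,*
$$\|1_Q(x_i)Yf\|_2\le C(m|Q|)^{1/2}\|F\|_2\qquad\text{if }|f|\le1_Q(x_i)F(x').$$

*(iii) If $u$ is a function of $Z_1,\dots,Z_N$, then up to errors bounded pointwise by $\tau\|u\|_\infty$,*
$$(P_m-P_m^t)u=a_{m-1}(u)Z_m-a_m(u)Z_{m-1},\qquad (P_m)_Su=0\quad(S\ne\emptyset,[k]).$$

Lemma 3 is proved in §2. Since one tree needs two variables, four variables carry two independent trees. In §3 we take
$$T=\sum_{m,n} p(m/M,n/M)\,(P_m-P_m^t)\otimes(P'_n-P_n'^{\,t}).$$
As $M\to\infty$, the equation $Tb=0$ becomes
$$(a^2p)_{st}+2(\log a)_{st}\,a^2p=0,$$
where $a(s,t)$ records the averages of $b$ along the two trees. The potential vanishes when $b$ is a tensor product. For a suitable oscillating $b$ the equation has rapidly decaying solutions, and these give the counterexample.

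Theorem 2 is proved in §4. There we show that mixed paraproducts are negligible when $d\le3$, because every splitting of the variables into two groups then isolates a single variable. What remains obeys the ordinary Leibniz rule.

## §2. Proof of Lemma 3

We begin with a smooth substitute for a Haar step.

**Lemma 4.** *Let $0<\eta<1/2$. There are a function $r:(0,1)\to\{\pm1\}$, a countable family of smooth functions $\omega\ge0$ with lengths $\ell_\omega\le1$, and a partition of $(0,1)$, up to a null set, into countably many intervals called cells, such that:*

*(a) $\sum\omega=1$ on every cell, and $\int r\omega=0$.*

*(b) $\omega$ is supported in a compact subinterval of $(0,1)$ of length at most $C\ell_\omega$, and $\int\omega\ge\ell_\omega/C$. Moreover $r\omega$ is smooth and $|\omega'|+|(r\omega)'|\le C/\ell_\omega$.*

*(c) $r$ is constant on each cell $U$. At most $C$ supports meet $U$, and $|U|\le\eta\ell_\omega$ for each of them.*

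*Proof.* Let $I_n$, $n\in\mathbb Z$, be the intervals into which the points $2^{-l}$ and $1-2^{-l}$, $l\ge1$, divide $(0,1)$, listed from left to right. Choose a smooth partition of unity $\varphi_n\ge0$ with $|\varphi_n'|\lesssim1/|I_n|$, such that $\varphi_n=1_{I_n}$ except within $|I_n|/100$ of the endpoints of $I_n$. Let $t_n$ be the median of $\varphi_n$, and put $r=(-1)^n$ on $(t_n,t_{n+1})$. Then $\int r\varphi_n=0$, and $\varphi_n=1$ within $|I_n|/4$ of $t_n$.

Fix a smooth even function $\chi$, nonincreasing in $|x|$, equal to $1$ on $[-\frac18,\frac18]$ and supported in $(-\frac14,\frac14)$. Put $\chi_{n,l}(x)=\chi(2^l(x-t_n)/|I_n|)$. The family consists of the functions $\varphi_n-\chi_{n,0}$, with length $|I_n|$, and $\chi_{n,l}-\chi_{n,l+1}$ for $l\ge0$, with length $2^{-l}|I_n|$.

Each of these vanishes near $t_n$, and (a) and (b) follow. The supports have bounded overlap and are locally finite away from the points $t_n$. A sufficiently fine subdivision therefore gives (c). ∎

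Define
$$Af=\sum_\omega r\omega\,\frac{\langle f,\omega\rangle}{\int\omega}.$$
Its kernel satisfies the Schur test with constant $1$. By (a),
$$A1=r,\qquad Ar=0,\qquad A^t1=0,\qquad A^tr=1.\tag{2.1}$$

We iterate the construction. Let $\mathcal U_0=\{(0,1)\}$. Placing an affine copy of Lemma 4 in every cell of $\mathcal U_{j-1}$ produces a sign $r_j$, an operator $A_j$ and a partition $\mathcal U_j$. The sign $r_j$ is symmetric and independent of $\mathcal U_{j-1}$. By (c), the lengths $\ell_\omega$ at a given point decrease geometrically from one step to the next. Hence, summing over all steps,
$$\sum_{\omega:\ x,y\in\operatorname{supp}\omega}\ell_\omega^{-\kappa}\lesssim|x-y|^{-\kappa},\qquad\kappa=1,2.\tag{2.2}$$

Let $E_j$ be the conditional expectation on $\mathcal U_j$, and put $\Delta_j=E_j-E_{j-1}$ and $\tilde A_j=E_jA_jE_j$. By (b) and (c), $A_j-\tilde A_j$ satisfies the Schur test with constant $O(\eta)$. By (2.1),
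$$\tilde A_j=r_jE_{j-1}+H_j,\qquad H_j=\Delta_jH_j\Delta_j,\qquad\|H_j\|\le1.\tag{2.3}$$
If $f$ is a function of the signs $r_1,r_2,\dots$, then $E_jf$ is a linear combination of $1$ and $r_j$ on each cell of $\mathcal U_{j-1}$. So (2.1) also gives
$$\tilde A_jf=r_jE_{j-1}f,\qquad\tilde A_j^tf=E_{j-1}(r_jf).\tag{2.4}$$

*Proof of Lemma 3.* Number the non-root vertices $1,2,\dots$ in depth-first order, with each vertex before its descendants. Let $j_1(v)$ be the number of $v$ when left children are visited first. Let $j_2(v)=\dots=j_k(v)$ be its number when right children are visited first. Then $w$ is a strict ancestor of $v$ if and only if $j_i(w)<j_i(v)$ for all $i$. Put
$$\xi_v(x)=\prod_{i=1}^kr_{j_i(v)}(x_i),\qquad E_v=\bigotimes_{i=1}^kE_{j_i(v)-1},\qquad P_m=\frac12\sum_{|v|=m}W_{v^-}\bigotimes_{i=1}^kA_{j_i(v)} .$$
Under $E_v$ the signs of the strict ancestors of $v$ are fixed. Every other $\xi_w$ contains a factor that is averaged out, so these signs remain independent and symmetric. In particular $W_{v^-}$ is constant on the cells on which $\bigotimes_i A_{j_i(v)}$ acts.

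Define $\tilde P_m$ by using $\tilde A_j$ in place of $A_j$. Take $\eta$ so small that every partial transpose of $P_m-\tilde P_m$ has norm at most $\min(1,\tau)/(2N)$ on $L^2$ and on $L^\infty$.

*Kernel estimates.* The kernel of $(\Pi_m)_S$ in the variables $V$ is a sum over tuples $(\omega_i)_{i\in V}$. Each term is the product of the corresponding one-variable kernels with a fixed contraction in the other variables, and each tuple occurs at most once. By (b) and (2.2), we may differentiate once in $x_i$ or $y_i$ for each $i$ and obtain (1.1) with $\varepsilon=1$. Also, by (2.1),
$$P_mZ_0=\tfrac12\sum_{|v|=m}W_{v^-}\xi_v=Z_m-Z_{m-1}.$$

*Proof of (iii).* Let $|v|=m$. Where $W_{v^-}=1$ we have $E_vu=a_{m-1}$ and $E_v((1+\xi_v)u)=a_m$. So (2.4) gives
$$\tilde P_mu=a_{m-1}(Z_m-Z_{m-1}),\qquad\tilde P_m^tu=(a_m-a_{m-1})Z_{m-1}.$$
Subtracting gives the first formula. If $S\ne\emptyset,[k]$, the $v$-th term of $(\tilde P_m)_Su$ contains the factor $E_v\big(u\prod_{i\in S}r_{j_i(v)}(x_i)\big)$. Reverse the signs $r_{j_i(v)}(x_i)$ for one $i\in S$ and one $i\notin S$. This preserves $u$ and the conditional law, and it changes the sign of the product. Hence the factor vanishes.

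*The $L^2$ bound.* Expand $(\tilde P_1+\dots+\tilde P_m)_S$ by (2.3) into $2^k$ sums over $v$. For $S=\emptyset$ one of these sums is
$$Y=\frac12\sum_{1\le|v|\le m}W_{v^-}\xi_vE_v,$$
and for $S=[k]$ one of them is $Y^t$. In each of the other sums there are fixed variables $i,i'$ with the following property. The $v$-th term is a contraction whose input passes through $\Delta_{j_i(v)}$ in $x_i$ and whose output lies in the range of $\Delta_{j_{i'}(v)}$ in $x_{i'}$. Since $j_i$ and $j_{i'}$ are injective, these sums are contractions. This gives the operator $X$ of (ii).

The terms of $Y$ are mutually orthogonal. Let $f^*$ be the strong maximal function of $f$ with respect to products of cells. By Doob's inequality, $\|f^*\|_2\lesssim\|f\|_2$.

Let $|v|=n$. Where $W_{v^-}=1$ we have $E_vZ_{n-1}=(n+1)/2$, since the parent contributes $1$ and each of the $n-1$ side branches contributes $1/2$. Jensen's inequality gives $W_{v^-}\le\frac{n+1}2E_v(W_{v^-}/Z_{n-1})$. Therefore
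$$\sum_{|v|=n}\int W_{v^-}|E_vf|^2\le\frac{n+1}2\int\sum_{|v|=n}\frac{W_{v^-}}{Z_{n-1}}(f^*)^2\lesssim n\|f\|_2^2 .$$
Summing over $n\le m$ gives $\|Y\|\lesssim m$. This completes (i).

*The local bound in (ii).* Fix $x_i\in Q$, and consider first the terms of $Yf$ for which the cell $U\in\mathcal U_{j_i(v)-1}$ containing $x_i$ is longer than $Q$. Such a term is at most $|Q||U|^{-1}F^*(x')$, so their sum is at most $2F^*(x')$.

The other terms live on the maximal cells of length at most $|Q|$ that meet $Q$. These cells are disjoint and have total length at most $3|Q|$. By orthogonality it suffices to prove, for each $U\in\mathcal U_s$ and each $n$, that
$$\sum_{|v|=n,\ j_i(v)>s}\ \int_{x_i\in U}W_{v^-}(E_vF)^2\lesssim|U|\,\|F\|_2^2.\tag{2.5}$$

Let $w_0,\dots,w_h$ be the path from the root to the vertex with $j_i(w_h)=s$, where $h=0$ if $s=0$. For $x_i\in U$ the functions $W_{w_l}$ depend only on $x'$. Given $v$ as in (2.5), let $w_l$ be its last ancestor on this path. All later ancestors of $v$ have $j_i>s$. So the average of $W_{v^-}$ over $x_i\in U$ is $2^{-(n-1-l)}W_{w_l}$.

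If $l<h$, then $w_{l+1}$ is not an ancestor of $v$ and precedes $v$ in the order $j_i$. Hence $\xi_{w_{l+1}}$ contains a sign in one of the variables $x'$ that is averaged out by $E_v$. With the convention $W_{w_{h+1}}=0$, it follows for all $l\le h$ that
$$\int W_{w_l}(E_vF)^2dx'\le2\int(W_{w_l}-W_{w_{l+1}})(F^*)^2dx'.$$
At most $2^{n-l}$ vertices $v$ correspond to each $l$. The sum over $l$ telescopes, and (2.5) follows. ∎

## §3. Proof of Theorem 1

We first find a decaying solution of the limiting equation.

**Lemma 5.** *There is $\theta>0$ such that, with $B(w)=1+2i\theta^{-1}\sin\theta w$, the equation*
$$B\phi''+4B'\phi'+4B''\phi=0\tag{3.1}$$
*has a solution $\phi\not\equiv0$ with $\phi(w+1)=\lambda\phi(w)$ and $0<|\lambda|<e^{-2}$.*

*Proof.* Put $\sigma=B'/B$ and $z=B^2\phi$. Then (3.1) becomes $z''+2\sigma'z=0$. With $y=z'+2\sigma z$ this is the system
$$\begin{pmatrix}z\\y\end{pmatrix}'=\begin{pmatrix}-2\sigma&1\\-4\sigma^2&2\sigma\end{pmatrix}\begin{pmatrix}z\\y\end{pmatrix}.$$
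Let $\theta\to\infty$ through multiples of $2\pi$. Since $\sigma=2i\cos\theta w+O(1/\theta)$, the coefficient matrices are uniformly bounded and converge weakly to $\begin{pmatrix}0&1\\8&0\end{pmatrix}$.

By the Arzelà–Ascoli theorem and uniqueness for the limiting system, the fundamental matrices converge uniformly on $[0,1]$. The monodromy matrices over $[0,1]$ therefore converge to a matrix with eigenvalues $e^{\pm\sqrt8}$. Since $\sqrt8>2$, any large $\theta$ will do. ∎

Fix $\theta$ and $\phi$. Next we show that the averages $a_m(u)$ can be prescribed. Below, $L$ and $M$ are integers, $N=4LM$, and $o(1)$ refers to $M\to\infty$ with $L$ fixed.

**Lemma 6.** *Let $f$ be real and smooth on $[0,\infty)$, constant near $0$ and supported in $[0,4L]$. Put $G=f-sf'+\frac12s^2f''$. There is a real function $u$ of $Z_1,\dots,Z_N$ such that $|u|\le\|G\|_\infty$ and, uniformly in $m$,*
$$a_m(u)=f(m/M)+o(1),\qquad M\big(a_m(u)-a_{m-1}(u)\big)=f'(m/M)+o(1).$$

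*Proof.* Put
$$u=\sum_{t=1}^N\nu_t1_{\{Z_t=0\}},\qquad\nu_t=G\Big(\frac{t-1}M\Big)-G\Big(\frac tM\Big).$$
Extinction is permanent, so the sum telescopes and $|u|\le\|G\|_\infty$.

Let $q_l=\mathbb P(Z_l>0)$. Then $q_0=1$ and $1-q_{l+1}=(1-q_l/2)^2$. Thus $1/q_{l+1}=1/q_l+1/(4-q_l)$, which gives
$$1/q_l=l/4+O(\log(l+2)).\tag{3.2}$$
Write $\kappa(m,t)=a_m(1_{\{Z_t=0\}})$. It vanishes for $m\ge t$. For $m\le t$, put $l=t-m$. Considering the subtree of $v$ and the $m$ side branches, we find
$$\kappa(m,t)=(1-q_l)\prod_{j=l}^{t-1}\Big(1-\frac{q_j}2\Big),\qquad\kappa(m-1,t)-\kappa(m,t)=\frac{q_l}2\prod_{j=l}^{t-1}\Big(1-\frac{q_j}2\Big).$$
Now $1-q_j/2=(q_{j+1}/q_j)^2(1+O(q_j^2))$. By (3.2), the last expression equals
$$\frac{q_t^2}{2q_l}\Big(1+O\Big(\frac1{l+1}\Big)\Big)=\frac{2(t-m)}{t^2}+O\Big(\frac{\log(t+1)}{t^2}\Big).$$
We have $G'=\frac12s^2f'''$, and $\nu_t=0$ unless $t\ge cM$ for some $c>0$ depending on $f$. Hence, with $s=m/M$,
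$$M\big(a_m(u)-a_{m-1}(u)\big)=\int_s^\infty(s'-s)f'''(s')\,ds'+o(1)=f'(s)+o(1).$$
The other assertion follows by summation, since $a_N(u)=0=f(4L)$. ∎

*Proof of Theorem 1.* Apply Lemma 3 in the first two variables and, separately, in the last $d-2$ variables. Objects of the second kind carry a prime. We choose $\tau$ last, so small that all errors coming from Lemma 3(iii) are at most $1$. Constants without the subscript $L$ are independent of $L$ and $M$.

*Construction.* Let $\alpha$ be a real smooth function on $[0,\infty)$, constant near $0$, with $\alpha(s)=\log s$ for $s\ge1$. Let $\chi$ be a real smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Apply Lemma 6 to
$$f_1(s)=\chi(s/2L)\sin\theta\alpha(s),\qquad f_2(s)=\chi(s/2L)\cos\theta\alpha(s).$$
We obtain real functions $u_1,u_2$ and $u_1',u_2'$, bounded uniformly in $L$ and $M$. On the unit cube put
$$b=1+2i\theta^{-1}(u_1\otimes u_2'+u_2\otimes u_1').$$
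Then $\operatorname{Re}b=1$ and $|b|\le C$.

Put $a_{m,n}=\int b\,Z_m\otimes Z_n'$, and
$$a(s,t)=1+2i\theta^{-1}\big(f_1(s)f_2(t)+f_2(s)f_1(t)\big).$$
By Lemma 6, $a_{m,n}=a(m/M,n/M)+o(1)$. The first differences of $a_{m,n}$, multiplied by $M$, and its mixed second difference, multiplied by $M^2$, converge in the same way to $a_s$, $a_t$ and $a_{st}$. On $[0,2L]^2$ we have $a(s,t)=B(\alpha(s)+\alpha(t))$.

Finally put
$$p(s,t)=\phi(\alpha(s)+\alpha(t))\,\chi(s/L)\chi(t/L),\qquad p_{m,n}=p(m/M,n/M),$$
$$T=\sum_{m,n\ge1}p_{m,n}\,(P_m-P_m^t)\otimes(P_n'-P_n'^{\,t}).$$
Clearly $T=T^t$.

*Kernel and weak boundedness.* Summation by parts gives
$$T=\sum_{m,n\le N}c_{m,n}(\Pi_m-\Pi_m^t)\otimes(\Pi_n'-\Pi_n'^{\,t}),\qquad\sum|c_{m,n}|\le\iint|p_{st}|=C_L.$$
A partial kernel of one of these tensor products contains a partial kernel of at least one factor. By Lemma 3(i), its constant in (1.1) is $O(N)$.

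To check (1.2), apply Lemma 3(ii) to the factor containing $x_i$, and use the $L^2$ bound $O(N)$ for the other factor. The term $X$ contributes $O(N)$. The term $Y$, applied to $f$, contributes $O(N^{3/2})$, and so does $Y^t$, moved onto $g$. Thus
$$|T|_K+|T|_W\le C_LM^{3/2}.\tag{3.3}$$

*The $BMO$ conditions.* If $S$ splits one of the two groups of variables, then $|T_Sb|\le1$ by Lemma 3(iii). Otherwise $T_S=\pm T$. By the same lemma, $Tb$ equals $\sum_{m,n\ge0}e_{m,n}Z_m\otimes Z_n'$ up to an error at most $1$, where
$$e_{m,n}=p_{m,n}a_{m-1,n-1}-p_{m+1,n}a_{m+1,n-1}-p_{m,n+1}a_{m-1,n+1}+p_{m+1,n+1}a_{m+1,n+1}.$$
In this formula the terms containing $p$ with a zero index are omitted. Thus $e_{0,0}=O_L(1)$, while $e_{m,0}$ and $e_{0,n}$ are $O_L(1/M)$ for $m,n\ge1$.

For $m,n\ge1$, abbreviate $a_{m\pm1,n\pm1}$ to $a_{\pm\pm}$ and $p_{m+i,n+j}$ to $p_{ij}$. Then
$$\begin{aligned}e_{m,n}={}&(p_{11}-p_{10}-p_{01}+p_{00})a_{++}+(p_{10}-p_{00})(a_{++}-a_{+-})\\&+(p_{01}-p_{00})(a_{++}-a_{-+})+p_{00}(a_{++}-a_{+-}-a_{-+}+a_{--}).\end{aligned}$$
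Hence $M^2e_{m,n}=\mathcal Lp(m/M,n/M)+o(1)$ uniformly, where
$$\mathcal Lp=a\,p_{st}+2a_tp_s+2a_sp_t+4a_{st}p.$$

On $[0,L]^2$, the function $\mathcal Lp$ is $\alpha'(s)\alpha'(t)$ times the left side of (3.1), so it vanishes. Elsewhere we use the decay $e^{-2w}$ of $\phi$ and its derivatives. A derivative in $s$ or $t$ gains a factor $(1+s)^{-1}$ or $(1+t)^{-1}$, so $|\mathcal Lp|\le C(1+s)^{-3}(1+t)^{-3}$. Therefore
$$\iint st\,|\mathcal Lp|\,ds\,dt\le C/L.$$

With $\Pi_0=0$, the function $Z_m\otimes Z_n'$ is the image of the indicator of the unit cube under $(I+\Pi_m)\otimes(I+\Pi_n')$. By Lemma 3(i) and Theorem A, its $BMO$ norm is at most $C(m+1)(n+1)$. Summing, we obtain
$$\max_S\|T_Sb\|_{BMO}\le M^2\big(C/L+o(1)\big).\tag{3.4}$$

*The lower bound.* Fix $1<s_0<s_1$ such that $\iint_{[s_0,s_1]^2}\phi(\log st)\,ds\,dt\ne0$, and let $L>s_1$. Put $m_0=\lfloor s_0M\rfloor$ and $m_1=\lfloor s_1M\rfloor$, and
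$$u=1_{\{Z_{m_0}>0\}},\qquad g=Z_{m_1}-Z_{m_0}.$$
The process $Z_m$ is a martingale whose increments have variance $1/2$. Also $a_m(u)=1$ for $m\ge m_0$. Hence $\langle a_{m-1}(u)Z_m-a_m(u)Z_{m-1},g\rangle$ equals $1/2$ for $m_0<m\le m_1$ and vanishes otherwise. It follows that
$$\langle T(u\otimes u'),g\otimes g'\rangle=\frac14\sum_{m_0<m,n\le m_1}p_{m,n}+O(1).$$
By (3.2), $\|u\otimes u'\|_2\|g\otimes g'\|_2=q_{m_0}(m_1-m_0)/2\le C$. So for large $M$,
$$\|T\|_{L^2\to L^2}\ge cM^2,\tag{3.5}$$
where $c>0$ is independent of $L$.

*Conclusion.* Choose first $L$ and then $M$ large, and normalize. By (3.3)–(3.5), for each $j$ we obtain a Calderón–Zygmund operator $T^{(j)}$ and a function $b^{(j)}$ with
$$|T^{(j)}|_K+|T^{(j)}|_W+\max_S\|T_S^{(j)}b^{(j)}\|_{BMO}\le1,\qquad\|T^{(j)}\|_{L^2\to L^2}\ge4^j.$$
Translate this pair to the cube $(2j,2j+1)^d$. Let $b=b^{(j)}$ on that cube, and $b=1$ outside all the cubes. The operators $T^{(j)}$ prove the second assertion of the theorem.

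The locally finite sum $T=\sum2^{-j}T^{(j)}$ satisfies the hypotheses of the first assertion and is unbounded on $L^2$. Since $T=T^t$, boundedness on any $L^p$ would imply boundedness on $L^2$ by duality and interpolation. ∎

## §4. Proof of Theorem 2

In this section $R=I_1\times\dots\times I_d$ is a dyadic rectangle and $\Omega$ is a finite union of dyadic rectangles. Put $h_I=1_{I^+}-1_{I^-}$ and $h_R=\bigotimes h_{I_i}$. Let $L^2_\Omega$ be the closed span of the $h_R$ with $R\subset\Omega$. We write $f(R)$ for the average of $f$ over $R$.

For a function $\Phi$ of rectangles, let $R^{i\pm}$ be the halves of $R$ in the $i$-th variable, and put
$$D_i\Phi(R)=\frac{\Phi(R^{i+})-\Phi(R^{i-})}2,\qquad L_i\Phi(R)=\frac{\Phi(R^{i+})+\Phi(R^{i-})}2-\Phi(R).$$
Write $D_U=\prod_{i\in U}D_i$, $L_U=\prod_{i\in U}L_i$ and $D=D_{[d]}$. Averages of functions satisfy $L_if=0$. The Carleson norm of a sequence is given by
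$$\|\beta\|_{\mathcal C}^2=\sup_\Omega\frac1{|\Omega|}\sum_{R\subset\Omega}|R||\beta(R)|^2 .$$

We use three standard facts, valid in any number of parameters; see [CF], [LM] and [T].

- We have $\|Df\|_{\mathcal C}\lesssim\|f\|_{BMO}$.
- The paraproduct $f\mapsto\sum\beta(R)f(R)h_R$ has norm at most $C_p\|\beta\|_{\mathcal C}$ on $L^p$, $1<p<\infty$.
- Dyadic $H^1$–$BMO$ duality holds:
$$\sum_R|R||\alpha(R)\beta(R)|\lesssim\|\beta\|_{\mathcal C}\int\Big(\sum_{R\ni x}|\alpha(R)|^2\Big)^{1/2}dx.\tag{4.1}$$

The second fact, applied to $1_\Omega$ and to the transposed paraproduct, gives
$$\Big\|\sum_{R\subset\Omega}\beta(R)h_R\Big\|_p\lesssim\|\beta\|_{\mathcal C}|\Omega|^{1/p},\qquad\Big\|\sum_R\beta(R)c(R)1_R\Big\|_2^2\lesssim\|\beta\|_{\mathcal C}^2\sum_R|R||c(R)|^2.\tag{4.2}$$

If $R$ has scales $s=(s_1,\dots,s_d)$, let $\Delta_{s_U}$ be the martingale difference at these scales in the variables of $U$. Let $[f]_U(R)$ be the average of $|\Delta_{s_U}f|$ over $R$. For $x\in R$ this is at most $\mathcal M(\Delta_{s_U}f)(x)$, where $\mathcal M$ is the strong maximal function. By the Fefferman–Stein and Littlewood–Paley inequalities,
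$$\mathcal G_Uf=\Big(\sum_{s_U}\big(\mathcal M\Delta_{s_U}f\big)^2\Big)^{1/2},\qquad\mathcal G_\emptyset f=\mathcal Mf,$$
defines an operator bounded on $L^p$ for $1<p<\infty$.

Given a Calderón–Zygmund operator $T$, put
$$\beta_S(R)=|R|^{-1}\langle T_S1,h_R\rangle,\qquad\Lambda_S(f,g)=\sum_R|R|\,\beta_S(R)\,D_Sf(R)\,D_{S^c}g(R).$$
By (4.1),
$$|\Lambda_S(f,g)|\lesssim\|\beta_S\|_{\mathcal C}\int\mathcal G_Sf\,\mathcal G_{S^c}g\lesssim\|\beta_S\|_{\mathcal C}\|f\|_2\|g\|_2.\tag{4.3}$$
If $g\in L^2_\Omega$, only rectangles $R\subset\Omega$ occur in $\Lambda_S(f,g)$, so this form depends only on $f1_\Omega$.

The next lemma is Figiel's decomposition [F], used with operator-valued coefficients as in [HW].

**Lemma 7.** *Let $|T|_K+|T|_W\le1$ and $\mathcal E(f,g)=\langle Tf,g\rangle-\sum_S\Lambda_S(f,g)$. Then*
$$|\mathcal E(f,g)|\lesssim\|f\|_2\|g\|_2 .$$
*If $f\in L^2\cap L^\infty$ and $g\in L^2_\Omega$, then $|\mathcal E(f,g)|\lesssim\|f\|_\infty|\Omega|^{1/2}\|g\|_2$.*

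*Proof.* In one variable put $e^0_I=|I|^{-1/2}1_I$ and $e^1_I=|I|^{-1/2}h_I$. Let $I+n$ be the translate of $I$ by $n|I|$. With dyadic $E_j$ and $\Delta_j$, telescope
$$T=\sum_j(\Delta_jT\Delta_j+\Delta_jTE_j+E_jT\Delta_j).$$
In the last two terms, write each function $e^0_{I+n}$ that is paired with $e^1_I$ as $(e^0_{I+n}-e^0_I)+e^0_I$. The terms $e^0_I$ sum to the two paraproducts. What remains is a sum over $n\in\mathbb Z$ of forms $\sum_It_I\langle f,\varphi_I\rangle\langle g,\psi_I\rangle$, where $(\varphi_I,\psi_I)$ is one of
$$(e^1_{I+n},e^1_I),\qquad(e^0_{I+n}-e^0_I,e^1_I),\qquad(e^1_I,e^0_{I+n}-e^0_I).$$

Each of these systems has an $\ell^2$ Bessel bound $O(\log(2+|n|))$. Indeed, for $i<j$, translation by $n2^{-j}$ changes $\Delta_if$ in $L^2$ by at most $C\min(1,|n|2^{i-j})^{1/2}\|\Delta_if\|_2$, and we sum by Young's inequality.

Do this in every variable, first for finite Haar sums $f,g$. Let $V$ be the set of variables in which a non-paraproduct term is chosen. The case $V=\emptyset$ gives $\sum_S\Lambda_S$.

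For $V\ne\emptyset$ and $n\in\mathbb Z^V$, pairing $T$ with the functions $e^0,e^1$ in the variables of $V$ leaves an operator $t$ in the variables of $V^c$. It satisfies
$$\|t\|_*+|t|_K\lesssim\prod_{i\in V}(1+|n_i|)^{-1-\varepsilon}.$$
To see this, use (1.1) in the variables with $n_i\ne0$. In each of them one function has mean zero, which gives the decay when $|n_i|\ge2$, and the size estimate suffices when $|n_i|=1$. If all $n_i$ vanish, use (1.2) for $\|t\|_*$ and (1.1) for $|t|_K$.

The coefficient that occurs in the decomposition is the sum of the paraproducts of $t$. By induction on the number of parameters, its norm obeys the same bound, since $|t|_W\le\|t\|_*$. By the Bessel inequalities, the piece indexed by $V$ and $n$ has $L^2$ norm at most
$$C\prod_{i\in V}(1+|n_i|)^{-1-\varepsilon}\log(2+|n_i|).$$
This is summable, which proves the first estimate.

Now let $g\in L^2_\Omega$. The piece indexed by $n$ uses $f$ only on translates of rectangles $R\subset\Omega$ by $0$ or $\pm n_i|I_i|$ in each variable $i\in V$. For a dyadic interval $I$, the intervals $J+n$ with $J\subset I$ cover a set of measure $O(|I|\log(2+|n|))$, since those with $|nJ|\le|I|$ lie in $3I$. Applying this on lines, one variable at a time, we see that $f$ may be restricted to a set of measure $O(|\Omega|\prod\log(2+|n_i|))$. The resulting series still converges. ∎

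From now on $d\in\{2,3\}$. Normalize so that the sum in parentheses in Theorem 2 is at most $1$. We may assume $\mathcal N:=\|T\|_*\ge1$. By Theorem A, $\|\beta_S\|_{\mathcal C}\lesssim\mathcal N$. We shall prove
$$\|\beta_S\|_{\mathcal C}\lesssim\mathcal N^{7/8}\qquad\text{for all }S.\tag{4.4}$$
By (4.3) and Lemma 7, applied to every $T_S$, this gives $\mathcal N\lesssim\mathcal N^{7/8}$, and the theorem follows.

Fix $\Omega$. Call $f$ *normalized* if $\|f\|_p\lesssim_p|\Omega|^{1/p}$ for $2\le p<\infty$. A *monomial* is a product $\prod_k[f_k]_{U_k}(R)$ of boundedly many factors with normalized $f_k$. Call it *split* if at least two of the $U_k$ are nonempty and $\bigcup U_k=[d]$.

**Lemma 8.** *Let $\beta$ be any of the $\beta_S$.*

*(i) If $Q$ is a dyadic interval in one variable and $\Omega'$ is a finite union of dyadic rectangles in the others, then*
$$\sum_{R\subset Q\times\Omega'}|R||\beta(R)|^2\lesssim\mathcal N^{3/2}|Q||\Omega'|.$$

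*(ii) Every split monomial $\mathfrak m$ satisfies $\sum_{R\subset\Omega}|R||\beta(R)|\,\mathfrak m(R)\lesssim\mathcal N^{7/8}|\Omega|$.*

*Proof.* (i) Put $O=Q\times\Omega'$ and $g=\sum_{R\subset O}\overline{\beta(R)}h_R$. Apply Lemma 7 to $T_S$, $1_O$ and $g$. Only the paraproduct with no difference on $1_O$ survives, so
$$\|g\|_2^2\le|\langle T_S1_O,g\rangle|+C\mathcal N|O|.$$
Split $g$ at height $\mathcal N^{3/2}$. By (1.2), the bounded part contributes at most $\mathcal N^{3/2}|O|$. By (4.2), the other part has $L^2$ norm at most $\mathcal N^{-3/2}\|g\|_4^2\lesssim\mathcal N^{1/2}|O|^{1/2}$. It therefore also contributes $O(\mathcal N^{3/2}|O|)$.

(ii) Replace $\beta$ by $|\beta|1_{\{R\subset\Omega\}}$. For a point $x$ and a variable $i$, arrange the numbers $\beta(R)$, $R\ni x$, in a matrix. Its rows are indexed by $s_i$ and its columns by the other scales. Let $\rho_i(x)$ be its operator norm.

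We bound $\rho_i$ by the Schatten $4$-norm. With $\nu_I(R')^2=|I|^{-1}\sum_{J\subset I}|J|\beta(J\times R')^2$, Minkowski's inequality gives
$$\begin{aligned}\int\rho_i^4&\le2\sum_I\sum_{J\subset I}|J|\int\Big(\sum_{R'\ni x'}\beta(I\times R')\beta(J\times R')\Big)^2dx'\\&\le2\sum_I|I|\int\Big(\sum_{R'\ni x'}\beta(I\times R')\nu_I(R')\Big)^2dx'.\end{aligned}$$
By (i), $\|\nu_I\|_{\mathcal C}^2\lesssim\mathcal N^{3/2}$. So (4.2) yields
$$\int\rho_i^4\lesssim\mathcal N^{3/2}\sum_R|R|\beta(R)^2\lesssim\mathcal N^{7/2}|\Omega|.$$

Now we use $d\le3$. There are a variable $i$ and a factor with $i\in U_k$ such that the other factors cover all the remaining variables. Indeed, either some index set has at least $d-1$ elements, or all the nonempty index sets are singletons, and in both cases the choice is immediate.

Bound the chosen factor by a function of $s_i$, and the product of the others by a function of the remaining scales, by taking suprema. This gives
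$$\sum_{R\ni x}\beta(R)\mathfrak m(R)\le\rho_i(x)\prod_k\mathcal G_{U_k}f_k(x).$$
Hölder's inequality finishes the proof. ∎

A *test function* is a finite Haar sum $g\in L^2_\Omega$ with $\|Dg\|_{\mathcal C}\le1$. By (4.2) it is normalized. Fix $S$ and write
$$\beta=\beta_S,\qquad\gamma=\beta_{S^c},\qquad b=b_S,\qquad b'=b_{S^c}.$$
Let $\Phi(R)$ be either $b'(R)g(R)$ or $g(R)/b(R)$. Then $D_UL_{U'}\Phi(R)=0$ for disjoint $U,U'$ unless $R\subset\Omega$. So in all monomials below we may replace $b$ and $b'$ by their restrictions to $\Omega$, which are normalized.

We need a chain rule. For disjoint $U,U'$:

> **(C)** $|D_UL_{U'}\Phi|$ is dominated by a bounded sum of monomials in which each variable of $U$ lies in exactly one index set and each variable of $U'$ lies in exactly two.

To see this, put $f(R,\epsilon)=\sum_VD_Vf(R)\prod_{i\in V}\epsilon_i$ for $\epsilon\in[-1,1]^d$. This function is affine in each $\epsilon_i$. At the points of $\{-1,0,1\}^d$ it gives the averages of $f$ over the corresponding parts of $R$. Hence $|\partial_Vf(R,\epsilon)|\lesssim[f]_V(R)$, and $b(R,\epsilon)$ is bounded with real part at least $\delta$. Now (C) follows from the ordinary chain rule and the formulas
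$$D_i=\tfrac12\int_{-1}^1\partial_i\,d\epsilon_i,\qquad L_i=\tfrac12\int_{-1}^1(1-|\epsilon_i|)\,\partial_i^2\,d\epsilon_i .$$

**Lemma 9.** *For both choices of $\Phi$,*
$$\Big|\sum_R|R|\big(\beta\,b\,D\Phi+\gamma\,\Phi\,Db\big)(R)\Big|\lesssim\mathcal N^{7/8}|\Omega|.$$

*Proof.* Put $\tilde g=\sum D\Phi(R)h_R$. By (C), its square function is dominated by sums of products of functions $\mathcal G_Uf$ with $f$ normalized. So $\tilde g$ is normalized and lies in $L^2_\Omega$.

Apply Lemma 7 to $T_S$ and $b1_{[-k,k]^d}$, and let $k\to\infty$. For a finite Haar sum in $L^2_\Omega$ the limit is justified by Theorem A. Since $\|T_Sb\|_{BMO}\le1$, the paraproduct forms of $T_S$, evaluated at $b$ and this Haar sum, add up to $O(|\Omega|^{1/2})$ times its $L^2$ norm. By continuity the same holds for $\tilde g$.

All but two of these forms involve split monomials. By Lemma 8(ii), with $\mu=\gamma\,Db$,
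$$\sum_R|R|\big(\beta\,b\,D\Phi+\mu\,\tilde g\big)(R)=O(\mathcal N^{7/8}|\Omega|).$$
It remains to estimate $\sum|R|\mu(R)(\Phi(R)-\tilde g(R))$. This series converges absolutely by (4.1), so we may restrict $\mu$ to finitely many rectangles.

Write $R\Subset P$ if every side of $R$ is strictly contained in the corresponding side of $P$. Let $h_P^U$ be the product of the Haar functions of the sides of $P$ in the variables of $U$. Telescoping in each variable gives
$$\Phi(R)=\sum_{U\subset[d]}\ \sum_{P\Supset R}D_UL_{U^c}\Phi(P)\,h_P^U(R).$$
The term $U=[d]$ is $\tilde g(R)$. So the series to be estimated equals
$$\sum_{U\ne[d]}\sum_P|P|\,D_UL_{U^c}\Phi(P)\,y_U(P),\qquad y_U(P)=\frac1{|P|}\sum_{R\Subset P}|R|\mu(R)h_P^U(R).\tag{4.5}$$

Fix the factor $P'$ of $P$ in the variables of $U^c$. We claim that, as a sequence in the variables of $U$, $y_U$ has Carleson norm $O(\mathcal N^{3/4})$. For $U=\emptyset$ this is to mean $|y_U|\lesssim\mathcal N^{3/4}$.

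Indeed, $y_U$ is the sequence of Haar coefficients of $\sum_{R_U}\bar\mu(R_U)1_{R_U}$, where
$$\bar\mu(R_U)=|P'|^{-1}\sum_{R'\Subset P'}|R'|\,\mu(R_U\times R').$$
By the Cauchy–Schwarz inequality, $|\bar\mu|\le\bar\gamma\,\bar b$, where $\bar\gamma^2$ and $\bar b^2$ are the same averages of $|\gamma|^2$ and $|Db|^2$. Lemma 8(i) gives $\|\bar\gamma\|_{\mathcal C}\lesssim\mathcal N^{3/4}$. Bessel's inequality gives $\|\bar b\|_{\mathcal C}\le\|b\|_\infty$. The coefficients $y_U$ inside a given set involve only the $R_U$ inside that set. So the claim follows from Bessel's inequality and the second estimate in (4.2).

By (4.1) in the variables of $U$, the term $U$ of (4.5) is at most
$$C\mathcal N^{3/4}\int\sum_{s_{U^c}}\Big(\sum_{s_U}|D_UL_{U^c}\Phi|^2\Big)^{1/2}dx .$$
In each monomial supplied by (C), a variable of $U$ occurs once and a variable of $U^c$ occurs twice. Sum first over $s_U$, and then apply the Cauchy–Schwarz inequality in each variable of $U^c$. The integrand is bounded by sums of products $\prod_k\mathcal G_{U_k}f_k$, so the integral is $O(|\Omega|)$. ∎

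*Proof of Theorem 2.* We use the following observation. Suppose that $\|\alpha\|_{\mathcal C}<\infty$ and that $|\sum|R|\,\alpha\,Dg|\le X|\Omega|$ for all $\Omega$ and all test functions $g$. Then $\|\alpha\|_{\mathcal C}\le X$. To see this, take $Dg=\overline\alpha/\|\alpha\|_{\mathcal C}$ on finitely many rectangles in $\Omega$.

For products of averages we have $D(b'g)=\sum_UD_Ub'\,D_{U^c}g$. Apart from $b'Dg$ and $g\,Db'$, these terms are dominated by split monomials. Lemmas 8 and 9, with $\Phi=b'g$, therefore give
$$\sum_R|R|\big(\beta bb'\,Dg+\beta bg\,Db'+\gamma b'g\,Db\big)=O(\mathcal N^{7/8}|\Omega|).$$
Replacing $S$ by $S^c$ interchanges $\beta$ with $\gamma$ and $b$ with $b'$. The last two terms are unchanged by this. Subtracting the two relations, we get
$$\sum_R|R|(\beta-\gamma)\,bb'\,Dg=O(\mathcal N^{7/8}|\Omega|).$$
Since the averages of $b$ and $b'$ are bounded below in modulus, it follows that
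$$\|\beta-\gamma\|_{\mathcal C}\lesssim\mathcal N^{7/8}.\tag{4.6}$$

Now take $\Phi=g/b$ in Lemma 9. By (4.1) and (4.6), we may replace $\gamma$ by $\beta$ there, so
$$\sum_R|R|\,\beta\,(b\,D\Phi+\Phi\,Db)=O(\mathcal N^{7/8}|\Omega|).$$
On the other hand,
$$Dg=D(b\Phi)=\sum_UD_Ub\cdot D_{U^c}\prod_{i\in U}(1+L_i)\Phi .$$
By (C), this differs from $b\,D\Phi+\Phi\,Db$ by terms dominated by split monomials. Lemma 8(ii) gives
$$\sum_R|R|\,\beta\,Dg=O(\mathcal N^{7/8}|\Omega|).$$
This proves (4.4), and with it Theorem 2. ∎

## References

[C] L. Carleson, *A counterexample for measures bounded on $H^p$ for the bi-disc*, Mittag-Leffler Report No. 7, 1974.

[CF] S.-Y. A. Chang and R. Fefferman, *A continuous version of duality of $H^1$ with BMO on the bidisc*, Ann. of Math. **112** (1980), 179–201.

[DJ] G. David and J.-L. Journé, *A boundedness criterion for generalized Calderón–Zygmund operators*, Ann. of Math. **120** (1984), 371–397.

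[DJS] G. David, J.-L. Journé and S. Semmes, *Opérateurs de Calderón–Zygmund, fonctions para-accrétives et interpolation*, Rev. Mat. Iberoamericana **1** (1985), no. 4, 1–56.

[DPV] K. Domelevo, S. Petermichl and A. Volberg, *Strips and iterated commutators, a counterexample to the characterization of symbols of repeated commutators of dyadic shift by Chang–Fefferman class*, arXiv:2612.39583.

[F] T. Figiel, *Singular integral operators: a martingale approach*, in: Geometry of Banach Spaces, London Math. Soc. Lecture Note Ser. 158, 1990, 95–110.

[HLL] Y. Han, M.-Y. Lee and C.-C. Lin, *$Tb$ theorem on product spaces*, arXiv:1305.4037.

[HW] T. Hytönen and L. Weis, *A $T1$ theorem for integral transformations with operator-valued kernel*, J. Reine Angew. Math. **599** (2006), 155–200.

[J] J.-L. Journé, *Calderón–Zygmund operators on product spaces*, Rev. Mat. Iberoamericana **1** (1985), 55–91.

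[LLL] M.-Y. Lee, J. Li and C.-C. Lin, *Product Hardy spaces associated with para-accretive functions and $Tb$ theorem*, New York J. Math. **25** (2019), 1438–1484.

[LM] M. Lacey and J. Metcalfe, *Paraproducts in one and several parameters*, arXiv:math/0502334.

[LPR] A. Limani, K.-M. Perfekt and E. Rydhe, *Carleson embeddings, weak factorisation and Hankel forms in the bidisc*, arXiv:2612.24626.

[MM] A. McIntosh and Y. Meyer, *Algèbres d'opérateurs définis par des intégrales singulières*, C. R. Acad. Sci. Paris Sér. I Math. **301** (1985), 395–397.

[O1] Y. Ou, *A $T(b)$ theorem on product spaces*, arXiv:1305.1691.

[O2] Y. Ou, *Multi-parameter singular integral operators and representation theorem*, arXiv:1410.8055.

[T] S. Treil, *$H^1$ and dyadic $H^1$*, in: Linear and Complex Analysis, Amer. Math. Soc. Transl. Ser. 2, vol. 226, 2009, 179–193.
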